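\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{\textbf{The word problem and long division}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated group. Bondarenko proved that a deterministic single-tape Turing machine can solve the word problem in $G$ in time $O(n\log n)$ exactly when $G$ is virtually nilpotent. We give a simpler proof, which uses neither expanding endomorphisms nor closure properties of complexity classes. The algorithm is division by three with remainder, performed on a product of integer matrices that is never multiplied out. Its analysis rests on one identity.

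\vspace{0.2cm}\textit{2020 Mathematics Subject Classification}: 20F10, 20F18, 68Q70, 03D10
\end{abstract}

\section{Introduction}

Throughout the paper, $G$ is a group with identity $e$ and a nonempty finite generating set $S=S^{-1}$. We write $w=_Gg$ when a word $w\in S^{*}$ represents the element $g$. The words representing $e$ form the language $\WP(G,S)$, called the word problem. A language belongs to $\DTIME_1(t(n))$ if some deterministic Turing machine with one tape decides it in $O(t(n))$ steps on inputs of length $n$.

By results of Hennie \cite{Hennie} and Anisimov \cite{Anisimov}, the groups with word problem in $\DTIME_1(n)$ are the finite ones. Bondarenko \cite[Theorem~1]{Bondarenko} determined the groups that appear when a logarithmic factor is allowed. Our purpose is to simplify the proof of his theorem.

\begin{theorem}[Bondarenko]\label{thm:main}
The language $\WP(G,S)$ belongs to $\DTIME_1(n\log n)$ if and only if the group $G$ is virtually nilpotent.
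\end{theorem}

The algorithm in \cite{Bondarenko} is obtained in several stages. A subgroup of finite index in $G$ is embedded into a unitriangular group. By a theorem of Goodman and Shapiro \cite{GoodmanShapiro}, that group has an endomorphism which expands the word metric and has image of finite index. Over a specially chosen generating set, the inverse of a power of this endomorphism is computed by rewriting. To return to $(G,S)$, one then shows that single-tape time bounds survive a change of generators, passage to a subgroup, and a finite extension. Of these ingredients we keep only the embedding. The work is done by the following elementary statement, in which nilpotency plays no role.

\begin{theorem}\label{thm:matrices}
Suppose that $G\leq GL_d(\Z)$, and let $\beta(n)$ be the largest absolute value of an entry in a product of at most $n$ matrices from $S$. Then $\WP(G,S)\in\DTIME_1(n\log(2\beta(n)))$.
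\end{theorem}

A virtually nilpotent group has a faithful representation with polynomially bounded $\beta(n)$, so we get an algorithm that runs directly on words over $S$.

The polynomial bound for unitriangular matrices is well known. Olshanskii and Shpilrain \cite[Lemmas~1 and~2]{OlshanskiiShpilrain} use it to multiply such matrices one after another in time $O(n\log n)$ on a multi-tape machine. One could adapt their method to one tape by the folklore device of dragging counters along with the head. We exchange the two loops instead, and make one pass over the input for each digit, so that no long number is ever stored or shifted. The plan of repeating a linear-time division $O(\log n)$ times comes from \cite{Bondarenko}, but here the division is that of ordinary integers. The boundedness of its carries is the fact behind the finite-state representations of $GL_d(\Z)$ of Brunner and Sidki \cite{BrunnerSidki}.

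For the converse we follow the argument of \cite{Bondarenko}, which combines crossing sequences with Gromov's theorem, and only shorten the counting. A related link between growth and the memory of streaming algorithms is given in \cite{Streaming}.

We use two classical results from group theory. Both are also needed in \cite{Bondarenko}, and neither concerns computation. Let $\gamma(n)$ be the number of elements of $G$ represented by words of length at most $n$, and let $UT_m(\Z)$ be the group of upper unitriangular integer $m\times m$ matrices.
\begin{itemize}
  \item[(A)] If $\gamma(n)$ is bounded by a polynomial, then $G$ is virtually nilpotent (Gromov \cite{Gromov}).
  \item[(B)] A finitely generated nilpotent group has a torsion-free subgroup of finite index, and such a subgroup embeds into some $UT_m(\Z)$ (Hirsch, Jennings, Hall; see \cite{Jennings} and \cite[\S17.2]{KM}).
\end{itemize}
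A short proof of the embedding in (B) is recalled at the end of the paper.

\section{Time complexity and crossing sequences}

Our machines are deterministic and have one tape, which initially holds the input. The head starts on the first letter and moves by at most one cell in a step. The \textit{running time} $T(n)$ is the largest number of steps made on an input of length at most $n$. Logarithms are binary.

Let a machine $M$ accept a word $uv$, where $u$ is nonempty. Each time the head crosses the boundary to the right of the last cell of $u$, record the state that $M$ enters. The resulting list is the \textit{crossing sequence} $\sigma(u,v)$. The next property is standard \cite{Hennie}.

\begin{proposition}\label{prop:crossing}
If $M$ accepts $uv$ and $u'v'$, and $\sigma(u,v)=\sigma(u',v')$, then $M$ accepts $uv'$.
\end{proposition}
\begin{proof}
What $M$ does during a visit to one side of the boundary depends only on the contents of that side and on the state in which the visit begins. By induction on the number of crossings, the computation on $uv'$ therefore repeats the one on $uv$ on the left side and the one on $u'v'$ on the right side. When the common crossing sequence is exhausted, the three heads are on the same side. Both given computations accept there without crossing again, hence so does the third.
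\end{proof}

\section{The word problem and polynomial growth}

A fast machine has short crossing sequences, and these have to distinguish the elements of a ball in the group.

\begin{theorem}\label{thm:growth}
If a machine $M$ with $q$ states decides $\WP(G,S)$ with running time $T(n)$, then $\gamma(n)\leq (q+1)^{T(4n)/n}$ for all $n\geq 1$.
\end{theorem}
\begin{proof}
Choose $a\in S$. Let $g\in G$ be represented by a word $w$ of length at most $n$. The word $w(aa^{-1})^nw^{-1}$ is accepted within $T(4n)$ steps. Consider the $n$ boundaries that follow the $n$ blocks $aa^{-1}$. A step crosses at most one of them, so one of them is crossed at most $T(4n)/n$ times. It cuts the word into a prefix $u_g=_Gg$ and a suffix $v_g=_Gg^{-1}$.

If $\sigma(u_g,v_g)=\sigma(u_h,v_h)$, then $M$ accepts $u_gv_h$ by Proposition~\ref{prop:crossing}, and so $g=h$. Thus we have $\gamma(n)$ different sequences of states, each of length at most $T(4n)/n$. The number of such sequences does not exceed $(q+1)^{T(4n)/n}$.
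\end{proof}

\begin{corollary}\label{cor:onlyif}
If $\WP(G,S)\in\DTIME_1(n\log n)$, then $G$ is virtually nilpotent.
\end{corollary}
\begin{proof}
We have $\gamma(n)\leq (q+1)^{O(\log n)}=n^{O(1)}$, and (A) applies.
\end{proof}

Since $\gamma(4n)\leq\gamma(n)^4$, Theorem~\ref{thm:growth} also recovers the general lower bound of \cite[Theorem~2]{Bondarenko}: the running time cannot be $o(n\log\gamma(n))$.

\section{The word problem in groups of integer matrices}

We now prove Theorem~\ref{thm:matrices} and apply it to virtually nilpotent groups. The idea is visible in the group $\Z$. To divide a sum $c_1+\dots+c_n$ by three, read it from left to right, add the current remainder to each term, leave the quotient in place of the term, and carry the new remainder forward. If remainders are taken from $\{-1,0,1\}$, every partial sum is replaced by the integer nearest to its third. For example, two passes give
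\[
(1,1,-1,-1)\ \longmapsto\ (0,1,-1,0)\ \longmapsto\ (0,0,0,0).
\]
For matrices, the only change is that the remainder is multiplied by each generator it passes.

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
All matrices in the proof are integer $d\times d$ matrices, and $\|A\|$ is the largest absolute value of an entry of $A$. Call $R$ a \textit{remainder} if $\|R\|\leq 1$. Every matrix is uniquely of the form $3Q+R$ with $R$ a remainder. Fix $K\geq 1$ such that $\|s-I\|\leq K$ and $\|Rs\|\leq K$ for all $s\in S$ and all remainders $R$.

On input $s_1\ldots s_n$, the $i$th cell will hold a pair $(s_i,C_i)$ with $\|C_i\|\leq K$. The first cell is marked so that the head can return to it. The machine performs the following steps.
\begin{enumerate}
  \item Set $C_i=s_i-I$ in every cell.
  \item If every $C_i$ is zero, accept.
  \item Pass over the tape from left to right, keeping a remainder in the state and starting with $R_0=0$. In the $i$th cell, divide with remainder,
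  \begin{equation}\label{eqn:rule}
  R_{i-1}s_i+C_i=3C_i'+R_i,
  \end{equation}
  write $C_i'$ in place of $C_i$, and move on with the remainder $R_i$.
  \item If $R_n\neq 0$, reject. Otherwise, go to step 2.
\end{enumerate}
By (\ref{eqn:rule}), $\|C_i'\|\leq (2K+1)/3\leq K$. Hence finitely many tape symbols and states suffice, and each of the four steps takes time $O(n)$.

To analyze the machine, associate with the current tape the matrices
\[
X_0=0,\qquad X_i=X_{i-1}s_i+C_i\quad (1\leq i\leq n).
\]
All $X_i$ vanish if and only if all $C_i$ vanish. After step 1 we have $X_i=s_1\cdots s_i-I$. If $X_i$ and $X_i'$ are the matrices before and after step 3, then
\begin{equation}\label{eqn:division}
X_i=3X_i'+R_i\quad (0\leq i\leq n).
\end{equation}
Indeed, this holds for $i=0$, and induction together with (\ref{eqn:rule}) gives
\[
X_i=(3X_{i-1}'+R_{i-1})s_i+C_i=3(X_{i-1}'s_i+C_i')+R_i=3X_i'+R_i.
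\]

\textit{Correctness.} By (\ref{eqn:division}), after $k$ divisions that did not lead to rejection we have $s_1\cdots s_n-I=3^kX_n$. If the machine now accepts, then $X_n=0$, so $s_1\cdots s_n=I$. If it rejects after the next division, then $X_n\equiv R_n\not\equiv 0\pmod 3$, so $s_1\cdots s_n\neq I$.

\textit{Running time.} By (\ref{eqn:division}), step 3 replaces each entry $x$ of each $X_i$ by the integer nearest to $x/3$, which has absolute value at most $\frac23|x|$. Initially $\|X_i\|\leq\beta(n)+1\leq 2\beta(n)$. So, as soon as $(3/2)^k>2\beta(n)$, all $X_i$ vanish after $k$ divisions, and the machine halts if it has not done so earlier. The total time is $O(n\log(2\beta(n)))$.
\end{proof}

It remains to find suitable matrices. They come from the induced representation.

\begin{proposition}\label{prop:entries}
If $G$ is virtually nilpotent, then it embeds into some $GL_d(\Z)$ in such a way that $\beta(n)$ is bounded by a polynomial.
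\end{proposition}
\begin{proof}
Subgroups of finite index in $G$ are finitely generated, so by (B) one of them, $N$, may be regarded as a subgroup of $UT_m(\Z)$. Let $t_1=e,t_2,\ldots,t_r$ represent the right cosets of $N$. For $g\in G$, let $\rho(g)$ be the matrix of $r\times r$ blocks whose $(i,j)$ block is $t_igt_j^{-1}$ if this element lies in $N$, and zero otherwise. Each block row has exactly one nonzero block, and the equality $(t_igt_j^{-1})(t_jht_k^{-1})=t_ight_k^{-1}$ shows that $\rho:G\to GL_{rm}(\Z)$ is a homomorphism. If $\rho(g)=I$, then the $(1,1)$ block gives $g=e$.

For $s_1,\ldots,s_n\in S$, each nonzero block of $\rho(s_1)\cdots\rho(s_n)$ has the form
\[
(I+U_1)(I+U_2)\cdots(I+U_n),
\]
where the $U_i$ come from a fixed finite set of strictly upper triangular $m\times m$ matrices. Expand the product. The terms with $m$ or more factors $U_i$ vanish. The other $\sum_{j<m}\binom{n}{j}$ terms belong to a finite set independent of $n$. Hence $\beta(n)=O(n^{m-1})$.
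\end{proof}

\begin{corollary}\label{cor:if}
If $G$ is virtually nilpotent, then $\WP(G,S)\in\DTIME_1(n\log n)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:matrices} to the embedding from Proposition~\ref{prop:entries}.
\end{proof}

Corollaries~\ref{cor:onlyif} and~\ref{cor:if} prove Theorem~\ref{thm:main}. Since $S$ was arbitrary, it also follows that membership in $\DTIME_1(n\log n)$ does not depend on the generating set.

\begin{remark}
For completeness, here is the standard proof, by the method of Swan \cite{Swan}, that a finitely generated torsion-free nilpotent group $N$ embeds into a unitriangular group. If $N$ is nontrivial, it maps onto $\Z$, so $N=H\rtimes\langle t\rangle$ with $H$ finitely generated. By induction on the Hirsch length, $H\leq UT_m(\Z)$. Let $\Delta$ be the augmentation ideal of $\Z H$, and let $V$ be $\Z H/\Delta^m$ modulo additive torsion. The group $N$ acts on $\Z H$ and on $V$, with $H$ acting by right multiplication and $t$ by conjugation. The map from $\Z H$ to integer $m\times m$ matrices factors through $V$, so $H$ acts on $V$ faithfully.

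Each $\Delta^j/\Delta^{j+1}$ is a quotient of a tensor power of $\Delta/\Delta^2\cong H/[H,H]$. It is therefore finitely generated, and $t$ acts on it unipotently because $N$ is nilpotent, while $H$ acts trivially. Thus $V$ is free abelian of finite rank and has a finite series with trivial action of $N$ on the factors. Replacing the terms by their isolators makes the factors free, which gives a basis in which $N$ is unitriangular. The direct sum of this representation with $N\to\Z\cong UT_2(\Z)$ is faithful.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Anisimov}
A.~V.~Anisimov, \textit{Group languages}, Kibernetika (1971), no.~4, 18--24.

\bibitem{Bondarenko}
I.~Bondarenko, \textit{The word problem and growth of groups}, arXiv:2403.11148.

\bibitem{BrunnerSidki}
A.~M.~Brunner, S.~Sidki, \textit{The generation of $GL(n,\Z)$ by finite state automata}, Internat. J. Algebra Comput. \textbf{8} (1998), 127--139.

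\bibitem{GoodmanShapiro}
O.~Goodman, M.~Shapiro, \textit{On a generalization of Dehn's algorithm}, Internat. J. Algebra Comput. \textbf{18} (2008), 1137--1177.

\bibitem{Gromov}
M.~Gromov, \textit{Groups of polynomial growth and expanding maps}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{53} (1981), 53--78.

\bibitem{Hennie}
F.~C.~Hennie, \textit{One-tape, off-line Turing machine computations}, Information and Control \textbf{8} (1965), 553--578.

\bibitem{Jennings}
S.~A.~Jennings, \textit{The group ring of a class of infinite nilpotent groups}, Canad. J. Math. \textbf{7} (1955), 169--187.

\bibitem{KM}
M.~I.~Kargapolov, Ju.~I.~Merzljakov, \textit{Fundamentals of the theory of groups}, Graduate Texts in Mathematics \textbf{62}, Springer, 1979.

\bibitem{Streaming}
M.~Lohrey, L.~L\"uck, A.~Thumm, J.~Xochitemol, \textit{Streaming algorithms for groups and semigroups}, arXiv:2202.04060.

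\bibitem{OlshanskiiShpilrain}
A.~Olshanskii, V.~Shpilrain, \textit{Linear average-case complexity of algorithmic problems in groups}, arXiv:2205.05232.

\bibitem{Swan}
R.~G.~Swan, \textit{Representations of polycyclic groups}, Proc. Amer. Math. Soc. \textbf{18} (1967), 573--574.

\end{thebibliography}

\end{document}
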